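\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Smooth surface flows without self-similarities:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Ku\l{}aga's theorem that every closed orientable surface of genus at least two carries a smooth flow without self-similarities. The proof covers her whole class of flows.
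\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}
A measure-preserving flow is self-similar if it is isomorphic to the same flow run at a constant speed $s\neq 0,\pm1$. Answering a question of K.~Fr\k{a}czek and M.~Lema\'nczyk~\cite{FL09}, J.~Ku\l{}aga~\cite{Ku} proved the following.

\begin{tw}\label{tw:main}
Every closed connected orientable surface of genus $\mathbf g\geq2$ carries a smooth ergodic area-preserving flow which is not self-similar. The flow can be chosen with no saddle connections and with $2\mathbf g-2$ non-degenerate saddles as its only fixed points.
\end{tw}

We give a simpler proof, both of this theorem and of the general statement about special flows behind it (\cite[Theorem~6.2]{Ku}, Theorem~\ref{tw:special} below). Beyond textbook facts, the only result we quote is the classical one that a translation flow without saddle connections is minimal.

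The proof in~\cite{Ku} combines a long argument excluding partial rigidity with Rauzy induction, with two results on weak limits of Markov operators~\cite{FL05,FL09}, and with the estimates by which C.~Ulcigrai~\cite{Ul} proved absence of mixing. Later work builds on the same ingredients. A.~Kanigowski and J.~Ku\l{}aga-Przymus~\cite{KK} use the absence of partial rigidity from~\cite{Ku} to prove mild mixing. The estimates of~\cite{Ul} enter the proofs that typical minimal flows with non-degenerate saddles have singular spectrum~\cite{FKU} and that their rational rescalings are disjoint~\cite{BU}. The last result does not exclude irrational scales $s$. We know of no earlier proof of Theorem~\ref{tw:main} other than the original one.

\subsection{Outline of the proof}
Consider a special flow over an interval exchange transformation, under a roof function $h$ with symmetric logarithmic singularities. We prove two statements.
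\begin{itemize}
\item[(A)] For large $t$, the points at which some Birkhoff sum of $h$ is $\eps$-close to $t$ form a set of measure $O(\sqrt\eps)$.
\item[(B)] For some $R$ and some $t_n\to\infty$, a fixed proportion of all points come back close to themselves at a time in $[t_n-R,t_n+R]$.
\end{itemize}
A self-similarity with a small scale $s$ would replace $R$ by $sR$ in (B), contradicting (A). This scheme is due to Fr\k{a}czek and Lema\'nczyk~\cite{FL09} and is also followed in~\cite{Ku}. We carry it out with Lusin's theorem instead of Markov operators. The main savings are in the proofs of (A) and (B).

For (A) we keep Ku\l{}aga's idea of using convexity, and of treating separately the branches of Birkhoff sums whose minimum is near $t$. In each of the two cases we compare the set to be estimated with a family of sets which is automatically disjoint. The auxiliary partition and the first derivative estimate of~\cite[Section~4]{Ku} are then not needed.

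The difficulty in (B) is the cancellation in Birkhoff sums of the non-integrable function $h'$, which~\cite{Ku} takes from~\cite{Ul}. We obtain it from one recursion $u_{i+1}\leq\theta u_i+C$ with $\theta<1$. Passing to the next time scale contracts the error in the ergodic theorem, while moving the truncation of the singularities to that scale adds only a constant. The contraction step adapts an argument of J.~Lagarias and P.~Pleasants~\cite[Theorem~6.1]{LP} for linearly repetitive Delone sets. The returning sets are towers, as in~\cite{Ka} and~\cite{Ul}.

\subsection{Organization of the paper}
Section~\ref{se:def} fixes the notation. Section~\ref{se:rep} gives explicit flows in every genus and their special representation. Section~\ref{se:iet} contains the facts we need about the base transformation. Statement (A) is proved in Section~\ref{se:rig}. Statement (B) and the theorems are proved in Section~\ref{se:self}.

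\section{Definitions}\label{se:def}

\subsection{Self-similarities}
A number $s\neq0$ is a \emph{scale of self-similarity} of a measure-preserving flow $\{T_t\}_{t\in\R}$ if some measure-preserving automorphism $\Psi$ satisfies $\Psi\circ T_t=T_{st}\circ\Psi$ almost everywhere, for each $t$. The scales form a multiplicative group. The flow is \emph{self-similar} if it has a scale other than $\pm1$. In that case it has arbitrarily small positive scales.

\subsection{Interval exchange transformations}
Let $0=\beta_0<\dots<\beta_r=1$. An \emph{interval exchange transformation} (IET) is a bijection $T$ of $[0,1)$ which is a translation on each $I_i=[\beta_i,\beta_{i+1})$. It preserves Lebesgue measure $m$. For an interval $A$ we write $|A|=m(A)$. Put
\[
\cP_n=\bigvee_{k=0}^{n-1}T^{-k}\{I_0,\dots,I_{r-1}\}.
\]
The atoms of $\cP_n$ are half-open intervals, and their left endpoints are the points $T^{-k}\beta_i$ with $0\leq k<n$, $0\leq i<r$. On each atom the maps $T,\dots,T^n$ are translations.

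\begin{df}
An IET is of \emph{bounded type} if all its forward orbits are dense and there is $\kappa>0$ such that $|A|\geq\kappa/n$ for all $n\geq1$ and $A\in\cP_n$.
\end{df}

\begin{uw}\label{uw:bal}
The IETs with \emph{balanced partition lengths} of~\cite{Ku} are of bounded type. Indeed, that condition requires $1/(cn)\leq|A|\leq c/n$ for $A\in\cP_n$. It also requires that the first $n$ points of the orbit of the left endpoint of $A$ leave no gap longer than $c/n$. Hence the first $n$ points of any orbit are $2c/n$-dense. For the converse implication see~\cite[Section~3]{KK}.
\end{uw}

\subsection{Special flows}
A \emph{logarithmic roof} is a function $h=f+g$ with $b:=\inf h>0$, where $g|_{I_i}$ extends to an absolutely continuous function on $\overline{I_i}$ for each $i$, and
\[
f(x)=-c_i^+\log(x-\beta_i)-c_{i+1}^-\log(\beta_{i+1}-x)\qquad\text{for }\beta_i<x<\beta_{i+1},
\]
with constants $c_i^\pm\geq0$, not all zero. The roof is \emph{symmetric} if $\sum_ic_i^+=\sum_ic_{i+1}^-$. This includes the roofs of~\cite{Ku}: the other logarithmic terms appearing there are smooth on $\overline{I_i}$ and can be put into $g$.

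We write $\phi^{(j)}=\sum_{k=0}^{j-1}\phi\circ T^k$, with $\phi^{(0)}=0$, and $\Var\phi$ for the total variation of $\phi$ on $[0,1)$. The sum $h^{(j)}$ is defined in the interior of each atom of $\cP_j$. When dealing with $h$ we ignore the countably many points in the orbits of the $\beta_i$.

The \emph{special flow} $T^h$ acts on $X^h=\{(x,v)\colon 0\leq v<h(x)\}\subset\R^2$ and preserves the planar Lebesgue measure $\mu$, which we do not normalize. For $t\geq0$,
\begin{equation}\label{eq:flow}
T^h_t(x,v)=\bigl(T^jx,\ v+t-h^{(j)}(x)\bigr),
\end{equation}
where $j\geq0$ is the unique integer for which this point lies in $X^h$. If $T$ is ergodic, so is $T^h$.

The letter $C$ denotes positive constants which depend only on $T$ and $h$, and which may change from one occurrence to the next.

\section{The flows and their special representation}\label{se:rep}

We use the familiar slit torus construction (see~\cite{MT}).

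\begin{pr}\label{pr:surface}
The closed connected orientable surface of genus $\mathbf g\geq2$ carries a smooth area-preserving flow with the following properties. Its fixed points are $2\mathbf g-2$ non-degenerate saddles, it has no saddle connections, and it is isomorphic to a special flow over an IET of bounded type under a symmetric logarithmic roof.
\end{pr}

\begin{proof}
\emph{The flow.} Let $Q=2\mathbf g-1$ and $\alpha=\sqrt2/Q$. Form a torus from $\R/\Z\times[0,1]$ by identifying $(x,1)$ with $(x+\alpha,0)$, and mark the points $p_k=(k/Q,1/2)$, $1\leq k\leq2\mathbf g-2$. Slit two copies of this torus along the horizontal segments $[p_1,p_2],[p_3,p_4],\dots$ and glue them crosswise. The result is a connected double cover $M$ branched over the points $p_k$. Its Euler characteristic is $2-2\mathbf g$, so its genus is $\mathbf g$. Above $p_k$ we use the chart $w=u+iv$ given by $(x-k/Q)+i(y-1/2)=-iw^2/2$, that is,
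\[
x-k/Q=uv,\qquad y-1/2=(v^2-u^2)/2.
\]
Let $\rho$ be any positive smooth function on the torus minus the marked points which equals $1/(2\operatorname{dist}(\cdot,p_k))$ near each $p_k$. In the chart, $\rho=1/(u^2+v^2)$. Put
\[
\omega=\rho\,dx\wedge dy,\qquad \xi=\rho^{-1}\partial_y .
\]
In the chart, $\omega=du\wedge dv$ and $\xi=-u\partial_u+v\partial_v$. So $\omega$ is a smooth area form on $M$, and $\xi$ is a smooth vector field whose zeros are $2\mathbf g-2$ non-degenerate saddles. Its flow preserves $\omega$, because $\omega(\xi,\cdot)=-dx$ is closed. There are no saddle connections, because $\alpha$ is irrational and the numbers $k/Q$ are rational.

\emph{The base.} The first return map to the two circles $\{y=0\}$, made right-continuous, is
\[
T(x,e)=\bigl(x+\alpha \bmod 1,\ e+\mathbf 1_S(x)\bmod 2\bigr),\qquad S=\bigcup_{k=1}^{\mathbf g-1}\Bigl[\frac{2k-1}Q,\frac{2k}Q\Bigr).
\]
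In the coordinate $(x+e)/2$ it is an IET of $[0,1)$, whose points $\beta_i$ correspond to $x=k/Q$ ($0\leq k<Q$) and $x=1-\alpha$ on both circles.

On a closed connected translation surface of genus at least two with no vertical saddle connection, every vertical half-line which misses the singular points is dense (\cite{Ma}, see also~\cite[Section~1]{MT}). A $T$-orbit has rational $x$-coordinate at most once, so it eventually follows such a half-line in $M$. Hence it is dense.

The endpoints of an atom $A\in\cP_n$ have $x$-coordinates $(p-k\sqrt2)/Q$ with $p\in\Z$ and $0\leq k\leq n$. So $2Q|A|=p+k\sqrt2\in(0,Q]$ for some integers $p,k$ with $|k|\leq n$. Since $|p^2-2k^2|\geq1$ and $|p-k\sqrt2|\leq(Q+3)n$, we get $2Q|A|\geq1/((Q+3)n)$. Thus $T$ is of bounded type.

\emph{The roof.} The return time is $h(x,e)=\int_0^1\rho(x,y)\,dy\geq\inf\rho>0$. The identity
\[
\int_{-\delta}^{\delta}\frac{dy}{2\sqrt{x^2+y^2}}=-\log|x|+\log\bigl(\delta+\sqrt{\delta^2+x^2}\bigr)
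\]
shows that $h+\log|x-k/Q|$ is smooth near $x=k/Q$ for $1\leq k<Q$. Elsewhere on the circles $h$ is smooth. So $h$ is a symmetric logarithmic roof. Finally, $\omega=dx\wedge dt$, where $t$ is the flow time from $\{y=0\}$. Hence the flow is isomorphic to $T^h$, up to the normalization of the measure.
\end{proof}

\section{IETs of bounded type}\label{se:iet}

From now on $T$ is any IET of bounded type and $h=f+g$ is any logarithmic roof. The next lemma is known (compare~\cite[Section~3]{KK}), and we include a direct proof. Parts (a) and (c), as well as the idea of the proof of (a), are due to M.~Boshernitzan (see~\cite{BBL,Bo}).

\begin{lm}\label{lm:iet}
There is an integer $K$ such that for all $n\geq1$, $x\in[0,1)$ and $A\in\cP_n$:
\begin{itemize}
\item[(a)] $T^kx\in A$ for some $0\leq k<Kn$;
\item[(b)] $1/(Kn)\leq|A|\leq K/n$;
\item[(c)] the points $x,Tx,\dots,T^{n-1}x$ are at mutual distances at least $1/(Kn)$.
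\end{itemize}
\end{lm}

\begin{proof}
It is enough to find a constant for each part separately. Note that $T$ has no periodic points.

(a) Let $G_i$ be the set of points whose first visit to $A$ occurs at time $i\geq0$. It is a union of atoms of $\cP_{n+i}$. The orbit of $x$ is dense, so $x\in G_k$ for some $k$. Then the disjoint sets $G_0,\dots,G_k$ are nonempty, because $T^{k-i}x\in G_i$. Hence
\[
1\geq\sum_{i=0}^k\frac{\kappa}{n+i}\geq\kappa\log\frac{n+k}{n},
\]
and $k<K_0n$ with $K_0=\lceil e^{1/\kappa}\rceil$.

(b) The lower bound is assumed. The $n$ distinct points $T^{-k}0$, $0\leq k<n$, are left endpoints of atoms of $\cP_n$, so some $A'\in\cP_n$ has length at most $1/n$. By (a), each atom of $\cP_{(K_0+1)n}$ meets $T^{-k}A'$ for some $k<K_0n$, and is therefore contained in it. So these atoms have length at most $1/n$. As the partitions refine one another, the upper bound follows with the constant $2(K_0+1)$.

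(c) Let $y\in B\in\cP_k$. The map $T^k$ translates $B$ by $\delta=T^ky-y\neq0$. The set $B\setminus T^{-k}B$ has measure $\min(|\delta|,|B|)>0$ and is a union of atoms of $\cP_{2k}$. So $|T^ky-y|\geq\kappa/(2k)$ for all $y$ and all $k\geq1$.
\end{proof}

\begin{wn}
If $\phi$ has bounded variation and $x,y$ lie in one atom of $\cP_n$, then
\begin{equation}\label{eq:var}
|\phi^{(n)}(x)-\phi^{(n)}(y)|\leq C\Var\phi .
\end{equation}
\end{wn}

\begin{proof}
Let $x<y$. By (b) and (c), the intervals $[T^kx,T^ky]$, $0\leq k<n$, cover each point at most $K^2+1$ times.
\end{proof}

\section{Absence of partial rigidity}\label{se:rig}

This section does not use the symmetry of the roof. Put
\[
E(t,\eps)=\{x\in[0,1)\colon |h^{(j)}(x)-t|<\eps\text{ for some }j\geq0\}.
\]

\begin{pr}\label{pr:A}
If $0<\eps<b/8$, then $\limsup_{t\to\infty}m(E(t,\eps))\leq C\sqrt\eps$.
\end{pr}

This is a quantitative form of the estimate which excludes partial rigidity in~\cite[Theorem~4.1]{Ku}. We first show that Birkhoff sums of $h$ are close to strongly convex functions.

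\begin{lm}\label{lm:convex}
For every $\eps>0$ there is $j_0$ with the following property. For $j\geq j_0$ and $A\in\cP_j$ there is a smooth function $F$ on the interior of $A$ such that
\[
|F-h^{(j)}|\leq\eps\qquad\text{and}\qquad F''\geq\frac1{C|A|^2}.
\]
The constant $C$ does not depend on $\eps$.
\end{lm}

\begin{proof}
Suppose that $c_i^+>0$ for some $i$; the case $c_i^->0$ is the same. Let $j\geq K$, and apply Lemma~\ref{lm:iet}(a),(b) to the atom of $\cP_{\lfloor j/K\rfloor}$ with left endpoint $\beta_i$. We find that one of any $j$ consecutive points of an orbit lies in $I_i$ within $C/j$ of $\beta_i$. Since $f''\geq0$, this gives $(f^{(j)})''\geq j^2/C$.

Let $P$ be a polynomial and $\psi(x)=\int_0^x(g'-P)\,dm$. Choose $P$ so close to $g'$ in $L^1$ that, by~\eqref{eq:var}, $\psi^{(j)}$ oscillates by at most $\eps$ on each $A\in\cP_j$, for every $j$. Fix $x_A\in A$ and put $F=(h-\psi)^{(j)}+\psi^{(j)}(x_A)$. Then $|F-h^{(j)}|\leq\eps$. Since $(h-\psi)'=f'+P$ inside each $I_i$,
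\[
F''\geq j^2/C-j\max_{[0,1]}|P'|\geq j^2/(2C)
\]
for large $j$. It remains to recall that $j\geq1/(K|A|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:A}]
The indices $j<j_0$ contribute a subset of $\{h^{(j_0)}>t-\eps\}$, whose measure tends to $0$ as $t\to\infty$. Fix $t$, and consider the pairs $(j,A)$ with $j\geq j_0$ and $A\in\cP_j$ for which
\[
E_{j,A}=\{x\in A\colon|h^{(j)}(x)-t|<\eps\}
\]
is nonempty. With $F$ from Lemma~\ref{lm:convex} we have $E_{j,A}\subset\{|F-t|<2\eps\}$. Let
\[
W=[\,t-b/2-\eps,\ t+3\eps\,].
\]
This interval is shorter than $b$, whereas $h^{(j')}\geq h^{(j)}+b$ for $j'>j$.

\emph{Case 1: $\inf F\geq t-b/2$.} The set $\{|F-t|<2\eps\}$ consists of at most two intervals. If it contains $[x-\delta,x+\delta]$, then
\[
8\eps\geq F(x+\delta)-2F(x)+F(x-\delta)\geq\frac{\delta^2}{C|A|^2}.
\]
Hence $m(E_{j,A})\leq C\sqrt\eps\,|A|$. The atoms $A$ of distinct pairs in this case are disjoint. Indeed, each such pair has $\inf_Ah^{(j)}\in W$, while $j'>j$ and $A'\subset A$ imply $\inf_{A'}h^{(j')}\geq\inf_Ah^{(j)}+b$. So these pairs contribute at most $C\sqrt\eps$ in total.

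\emph{Case 2: $\inf F<t-b/2$.} The number $\ell(u)=m\{F<u\}$ is the width at height $u$ of the convex region above the graph of $F$. So $\ell$ is concave on $(\inf F,\infty)$, and
\begin{align*}
m(E_{j,A})\leq\ell(t+2\eps)-\ell(t-2\eps)&\leq\frac{8\eps}b\bigl(\ell(t+2\eps)-\ell(t-b/2)\bigr)\\
&\leq\frac{8\eps}b\,m\{x\in A\colon h^{(j)}(x)\in W\}.
\end{align*}
The sets on the right are disjoint for distinct pairs, since $h^{(j)}(x)\in W$ for at most one $j$. So these pairs contribute at most $8\eps/b\leq C\sqrt\eps$ in total.
\end{proof}

\section{From bounded stretching to absence of self-similarities}\label{se:self}

\subsection{A contraction for ergodic averages}
For a bounded measurable function $\phi$ define the seminorm
\[
\|\phi\|_n=\sup_{x\in[0,1),\ N\geq n}\Bigl|\frac1N\phi^{(N)}(x)-\int\phi\,dm\Bigr|.
\]
The supremum may be restricted to $n\leq N<2n$, because a longer orbit segment splits into segments of such lengths. Put $L=K+3$ and $\theta=1-1/(2L)$.

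\begin{lm}\label{lm:contr}
If $\phi$ has bounded variation, then $\|\phi\|_{Ln}\leq\theta\|\phi\|_n+\dfrac Cn\Var\phi$ for all $n\geq1$.
\end{lm}

\begin{proof}
We may assume that $\int\phi\,dm=0$. Then $\phi^{(n)}\leq0$ at some point, so by~\eqref{eq:var} we have $\phi^{(n)}\leq C\Var\phi$ on some $A\in\cP_n$. Take any $x$ and $Ln\leq N<2Ln$. By Lemma~\ref{lm:iet}(a), $T^kx\in A$ for some $n\leq k<(K+1)n$. Split $\phi^{(N)}(x)$ into consecutive sums of lengths $k$, $n$ and $N-k-n$. The first and the last length are at least $n$, so
\[
\phi^{(N)}(x)\leq(N-n)\|\phi\|_n+C\Var\phi\leq\theta N\|\phi\|_n+C\Var\phi .
\]
The same bound holds for $-\phi$. Now divide by $N$.
\end{proof}

\begin{wn}\label{wn:erg}
The transformation $T$ is ergodic.
\end{wn}

\begin{proof}
By the lemma, $\|\phi\|_{L^i}\to0$ for every $\phi$ of bounded variation, and such functions are dense in $L^2$.
\end{proof}

\subsection{Bounded stretching of Birkhoff sums}
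From now on the roof is symmetric.

\begin{pr}\label{pr:osc}
Let $x,y\in A\in\cP_n$ be at distance at least $\delta>0$ from the endpoints of $A$. Then
\[
|h^{(j)}(x)-h^{(j)}(y)|\leq C|A|/\delta\qquad\text{for }0\leq j\leq n.
\]
\end{pr}

\begin{proof}
Let $d$ be the distance to the set $\{\beta_0,\dots,\beta_r\}$. Define $\phi_N=f'$ where $d\geq1/N$, and $\phi_N=0$ elsewhere. Since $|f'|\leq C/d$ and $f'$ is monotone inside each $I_i$, we have $|\phi_N|\leq CN$ and $\Var\phi_N\leq CN$. By symmetry,
\[
\int\phi_N\,dm=\sum_i(c_{i+1}^--c_i^+)\log N+O(1)=O(1).
\]
By Lemma~\ref{lm:iet}(c),
\begin{equation}\label{eq:visits}
\text{at most $C$ of any $2LN$ consecutive points of an orbit satisfy }d<1/N.
\end{equation}
The function $\phi_{LN}-\phi_N$ is bounded by $CN$, vanishes where $d\geq1/N$, and has integral $O(1)$. So~\eqref{eq:visits} gives $\|\phi_{LN}-\phi_N\|_{LN}\leq C$, and Lemma~\ref{lm:contr} yields
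\[
\|\phi_{LN}\|_{LN}\leq\|\phi_N\|_{LN}+C\leq\theta\|\phi_N\|_N+C .
\]
As $\theta<1$, the numbers $\|\phi_N\|_N$ are bounded when $N$ runs over $1,L,L^2,\dots$.

Given $1\leq j\leq n$, take such an $N$ with $N\leq j<LN$. Then $|\phi_N^{(j)}|\leq Cj$ everywhere. Let $z$ lie between $x$ and $y$. For $k<j$ the interval $T^kA$ lies in a single $I_i$, so $d(T^kz)\geq\delta$. By~\eqref{eq:visits}, the sums $(f')^{(j)}(z)$ and $\phi_N^{(j)}(z)$ differ in at most $C$ terms, each of size at most $C/\delta$. Since $j\leq K/|A|\leq K/\delta$, we obtain $|(f^{(j)})'(z)|\leq C/\delta$. Integrate from $x$ to $y$ and add the bound~\eqref{eq:var} for $g$, noting that $|A|/\delta\geq1$.
\end{proof}

\begin{wn}\label{wn:B}
There are $a,R>0$ such that for every $n\geq1$ there exist an integer $q_n\geq n$, a number $t_n\geq bn$ and a set $D_n\subset[0,1)$ with $m(D_n)\geq a$ satisfying
\[
|T^{q_n}x-x|\leq K/n\quad\text{and}\quad|h^{(q_n)}(x)-t_n|\leq R\qquad\text{for all }x\in D_n.
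\]
\end{wn}

\begin{proof}
Take any $A\in\cP_n$. By Lemma~\ref{lm:iet}(a) there is $q=q_n\in[n,(K+1)n)$ such that $A\cap T^{-q}A$ is nonempty. This set contains an atom $B\in\cP_{n+q}$. By Lemma~\ref{lm:iet}(b), $|B|\geq1/(Cn)$ and $|A|\leq C|B|$. Let $J$ be the middle third of $B$, let $y_0$ be its midpoint, and put
\[
t_n=h^{(q)}(y_0),\qquad D_n=\bigcup_{k=0}^{n-1}T^kJ .
\]
By Lemma~\ref{lm:iet}(c), $m(D_n)\geq n\min(|J|,1/(Kn))$, which is at least a constant $a>0$.

Let $x=T^ky$ with $y\in J$ and $0\leq k<n$. Both $B$ and $T^qB$ are subintervals of $A$. So $y$ and $T^qy$ lie in $A$, at distance at least $|B|/3$ from its endpoints. In particular $|T^qx-x|=|T^qy-y|\leq K/n$. Moreover,
\[
h^{(q)}(x)-t_n=\bigl(h^{(q)}(y)-h^{(q)}(y_0)\bigr)+\bigl(h^{(k)}(T^qy)-h^{(k)}(y)\bigr).
\]
Proposition~\ref{pr:osc} with $\delta=|B|/3$, applied to $B$ and to $A$ respectively, bounds both terms by a constant.
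\end{proof}

\subsection{The absence of self-similarities}
By Remark~\ref{uw:bal}, the following statement contains~\cite[Theorem~6.2]{Ku}.

\begin{tw}\label{tw:special}
A special flow over an IET of bounded type under a symmetric logarithmic roof is ergodic and is not self-similar.
\end{tw}

\begin{proof}
Ergodicity follows from Corollary~\ref{wn:erg}. Take $a,R,q_n,t_n,D_n$ from Corollary~\ref{wn:B}. Since $h$ is integrable, Proposition~\ref{pr:A} provides $\eps>0$ such that
\begin{equation}\label{eq:small}
\int_{E(t,\eps)}h\,dm<\frac{ab}2\qquad\text{for all large }t.
\end{equation}
Suppose that $T^h$ is self-similar. Then it has a scale $s$ with $0<sR<\eps/2$. Let $\Psi$ be a corresponding automorphism.

Call $z\in X^h$ \emph{good} if $\Psi T^h_tz=T^h_{st}\Psi z$ for almost every $t$. By Fubini's theorem almost every point is good. If $z$ and $T^h_\tau z$ are both good, then $T^h_{st}\Psi T^h_\tau z=\Psi T^h_{t+\tau}z=T^h_{st+s\tau}\Psi z$ for almost every $t$, and therefore
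\begin{equation}\label{eq:good}
\Psi T^h_\tau z=T^h_{s\tau}\Psi z .
\end{equation}
By Lusin's theorem there is a compact set $Y\subset X^h$ of good points, with $\mu(X^h\setminus Y)<ab/4$, on which $\Psi$ is uniformly continuous as a map into $\R^2$.

The map $V_n(x,v)=(T^{q_n}x,v)$ of the rectangle $[0,1)\times[0,b)$ preserves $\mu$. So the set
\[
Z_n=\{z\in D_n\times[0,b)\colon z\in Y\text{ and }V_nz\in Y\}
\]
has measure at least $ab/2$. On $Z_n$ we have $|V_nz-z|\leq K/n$. Hence, for large $n$,
\[
|\Psi V_nz-\Psi z|<\eps/2\qquad\text{for all }z\in Z_n.
\]
Let $z=(x,v)\in Z_n$, and write $\Psi z=(y,u)$ and $\tau=h^{(q_n)}(x)$. Then $V_nz=T^h_\tau z$, so~\eqref{eq:good} and~\eqref{eq:flow} give
\[
\Psi V_nz=\bigl(T^jy,\ u+s\tau-h^{(j)}(y)\bigr)\qquad\text{for some }j\geq0.
\]
Comparing second coordinates, we get $|h^{(j)}(y)-s\tau|<\eps/2$. Also $|s\tau-st_n|\leq sR<\eps/2$, so $y\in E(st_n,\eps)$. Thus $\Psi$ maps $Z_n$ into the part of $X^h$ lying above $E(st_n,\eps)$. Since $\Psi$ preserves $\mu$ and $st_n\to\infty$, this contradicts~\eqref{eq:small}.
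\end{proof}

\begin{proof}[Proof of Theorem~\ref{tw:main}]
Apply Theorem~\ref{tw:special} to the flow of Proposition~\ref{pr:surface}.
\end{proof}

\end{document}
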